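\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Gauss Diagram Formulae With and Without a Base Point]{Gauss Diagram Formulae for Finite-Type Invariants:\\ Virtual Knots and the Role of the Base Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Goussarov's theorem on Gauss diagram formulae in two directions. First, every Kauffman finite-type invariant of long virtual knots, with values in any abelian group, has a formula of the same order in which subdiagrams are labelled by flat isotopy data. Labels on single arrows, such as flat parities, do not suffice, and for closed virtual knots a base point is needed. These results answer a question of Chrisman and Manturov. Second, we determine exactly which rational Vassiliev invariants of classical knots have a formula without a base point. The only obstruction comes from torus knots. As a consequence, every such invariant is uniquely the sum of an invariant with an unbased formula and a linear combination of nonconstant coefficients of the Conway polynomial.
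\newline\newline
\emph{Keywords:} virtual knot, finite-type invariant, Gauss diagram formula, parity, Kontsevich integral
\end{abstract}
\maketitle

\section{Introduction}
A Gauss diagram formula computes a knot invariant by counting, with weights, the small subdiagrams of a Gauss diagram. Polyak and Viro \cite{PV} found the first examples, and Goussarov \cite{GPV} proved that all Vassiliev invariants can be computed in this way. His theorem has two hypotheses: the knot is classical, and its diagram carries a base point. We study what happens when either hypothesis is removed.

For virtual knots, ordinary formulae give only a small part of the invariants which are of finite-type in Kauffman's sense \cite{Ka}, that is, with respect to crossing changes. Chrisman and Manturov \cite{CM} asked whether the Polyak algebra can be enlarged so that all integer valued Kauffman finite-type invariants acquire formulae. They obtained new formulae by labelling each arrow with its parity. Further families of labelled formulae are known for knots in thickened surfaces \cite{Fi,GV,Mo} and for virtual knots \cite{CD,SW}. As far as we know, the only completeness theorem for such formulae is Henrich's, in order one \cite{He}.

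We label a subdiagram as a whole. Let $S$ be a set of arrows of a Gauss diagram $D$, called the \emph{marked} arrows. Let $[D,S]$ be the class of the pair $(D,S)$ modulo crossing changes and moves $\Omega1$, $\Omega2$ on unmarked arrows, and moves $\Omega3$ involving at most one marked arrow. This class determines the subdiagram $D|_S$, as well as the label of each marked arrow in any parity of flat virtual knots. A \emph{flat labelled formula} of order $\le n$ is a function
\[
D\longmapsto \sum_{|S|\le n}F[D,S].
\]
The support of $F$ may be infinite. This is unavoidable, since every function of the flat knot is an invariant of order zero.

\begin{theorem}\label{thm1}
An invariant of long virtual knots with values in an abelian group is of Kauffman finite-type of order $\le n$ if and only if it is given by a flat labelled formula of order $\le n$. In particular, every Kauffman finite-type invariant of closed virtual knots has such a formula on based diagrams.
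\end{theorem}
\begin{proof} See Lemmas \ref{easy} and \ref{goussarov}. \end{proof}

To compare with \cite{CM}, put $I_n^\flat(D)=\sum_{|S|\le n}[D,S]$. Let $\mathscr{P}^\flat_n$ be the abelian group generated by the classes $[D,S]$ with $|S|\le n$, with the relations $I^\flat_n(D)=I^\flat_n(D')$ for equivalent long diagrams. It maps onto the Polyak group $\mathscr{P}_n$, and each flat parity maps it to the parity enhanced group $\mathscr{Q}_n$. By Theorem \ref{thm1}, all Kauffman invariants of order $\le n$ come from homomorphisms on $\mathscr{P}_n^\flat$.

It is essential to label several arrows jointly. A \emph{flat index} assigns to each arrow $c$ a label, in an arbitrary set, which depends only on $[D,\{c\}]$. Flat parities are examples. In an \emph{index formula}, the weight of $S$ depends only on $D|_S$ and on the indices of its arrows.

\begin{theorem}\label{thm2}
There is an integer valued Kauffman invariant of long virtual knots of order two which has no index formula, of any order, for any flat index.
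\end{theorem}
\begin{proof} See Lemmas \ref{poly} and \ref{noindex}. \end{proof}

The base point is a more delicate matter, even for classical knots. Write $\sum a_{2j}z^{2j}$ for the Conway polynomial. The formula of \cite{PV} for $a_2$ uses a base point, as do the formulae of \cite{CKR} for all $a_{2j}$. The formula of \cite{PV} in order three does not. In low orders, the base point can be traded for invariants of the underlying plane curve \cite{LW,PV2,Oc}. Our last theorem gives the general rule. An \emph{unbased formula} is a finite rational combination of signed arrow diagrams on the circle, the empty diagram being allowed. Let $Z$ be the Kontsevich integral, and let $\Omega_d$ be the degree $d$ part of its value on the unknot $O$.

\begin{theorem}\label{thm3}
Let $v=w\circ Z$ be a rational Vassiliev invariant of classical knots of order $\le n$. The following are equivalent.
\begin{enumerate}
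\item[(a)] $v$ is given on classical diagrams by an unbased formula.
\item[(b)] $w(\Omega_d)=0$ for all $d>0$.
\item[(c)] For each $q\ge2$, the torus knots satisfy $v(T_{p,q})\equiv v(O)\pmod p$ for all large primes $p$.
\end{enumerate}
Moreover, for every $v$ there are unique rationals $\mu_j$, $1\le j\le n/2$, such that $v-\sum\mu_ja_{2j}$ has an unbased formula.
\end{theorem}
\begin{proof} See Lemmas \ref{main}, \ref{criterion} and \ref{conway}. \end{proof}

Thus, among the invariants of order $\le n$, those which need no base point have codimension exactly $\lfloor n/2\rfloor$. The obstruction also gives a negative answer to the question of \cite{CM} for unbased diagrams.

\begin{corollary}\label{cor}
The coefficient of $x^2$ in the Jones--Kauffman polynomial $f_K(e^x)$ of a closed virtual knot has no flat labelled formula on the unbased circle.
\end{corollary}

Three limits should be noted. As in Goussarov's theorem, our formulae are invariant as sums; we do not assert that they satisfy the local Polyak relations one at a time. We do not show that the formula in Theorem \ref{thm3} can be chosen with at most $n$ arrows. We also do not classify the invariants of closed \emph{virtual} knots which have unbased flat labelled formulae.

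The proof of Theorem \ref{thm1} uses Goussarov's ideas of descending diagrams and of sliding double points along the knot, arranged as a single induction. The proof of Theorem \ref{thm3} writes $Z$ as a sum over crossings and faces, in the spirit of Turaev's shadows \cite{Tu} and Viro's Euler integrals \cite{Vi}. The main step shows that, modulo sums over crossings, all the face terms can be moved into one face.

Section \ref{secback} fixes notation and recalls the facts we need. Sections \ref{sec1}, \ref{sec2} and \ref{sec3} prove the three theorems in turn. Corollary \ref{cor} is proved at the end of Section \ref{sec3}.

\section{Background}\label{secback}
\subsection{Virtual Knots and Finite-Type}
A long virtual knot diagram may be drawn on a compact oriented surface $\Sigma$, with its ends on $\partial\Sigma$. Each Reidemeister move of Gauss diagrams takes place on some such surface, and isotopic arcs in $\Sigma\times I$ give the same long virtual knot (see \cite{CKS}). An invariant $v$ extends to diagrams with double points by $v(K_\times)=v(K_+)-v(K_-)$, and the extension is invariant under rigid vertex isotopy. It is of \emph{Kauffman finite-type of order $\le n$} if it vanishes when there are more than $n$ double points. For a singular diagram $E$ we define $[E,S]$ as before, allowing strands to pass across double points.

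A generic homotopy of arcs is a sequence of flat Reidemeister moves. Hence:
\begin{enumerate}
\item[(H)] If two marked diagrams on one surface have the same marked crossings, and the arcs joining these crossings are homotopic rel ends in the surface, then their classes $[D,S]$ agree.
\end{enumerate}

\subsection{Substitutions}
A \emph{diagram} of a ribbon graph $\Gamma$ is a generic immersion of $\Gamma$ in an oriented surface which respects the cyclic orders. It may or may not carry over/under information. Singular long knots with a given pattern of double points are an example. The subdiagram on a set $S$ of crossings records their order along the edges and the local picture at each of them. An \emph{ordinary formula} of order $\le d$ is a sum, over $|S|\le d$, of weights which depend only on the subdiagram.

Draw a diagram of a second graph $\Gamma'$ on the ribbon surface of $\Gamma$, with all its vertices and crossings in the vertex discs and with parallel strands along the bands. Thickening a diagram $E$ of $\Gamma$ then produces a diagram $E'$ of $\Gamma'$. Each crossing of $E$ becomes a grid of crossings, which inherit its over/under information. We call $E\mapsto E'$ a \emph{substitution}.

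\begin{lemma}\label{subst}
If $f$ is an ordinary or flat labelled formula of order $\le d$, then $E\mapsto f(E')$ is a formula of the same kind and of order $\le d$.
\end{lemma}
\begin{proof}
For a set $S'$ of crossings of $E'$, let $S$ be the set of crossings of $E$ whose grids meet $S'$. Then $|S|\le|S'|$. The subdiagram on $S'$ is determined by the subdiagram on $S$ and by the position of $S'$ in the grids and vertex discs. Likewise $[E',S']$ is determined by $[E,S]$ and this position, since a move of $(E,S)$ induces a homotopy as in (H). Now collect the terms of $f(E')$ according to $S$.
\end{proof}

\subsection{The Kontsevich Integral}
Let $\mathscr{C}$ be the category whose objects are words in $+$ and $-$, and whose morphisms are rational series of Jacobi diagrams on oriented 1-manifolds. Permutations, cups and caps without chords are called \emph{bare}. They make $\mathscr{C}$ a symmetric category with duals. To \emph{cable} a strand onto a word is to sum over all lifts of its legs to the strands of the word, with a factor $-1$ for each leg on a downward strand. A cabled series commutes with all morphisms applied to that word. We use the following results.
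\begin{enumerate}
\item[(K1)] A rational Drinfeld associator $\Phi$ makes $\mathscr{C}$ a ribbon category with the same tensor product. Its structure morphisms are bare ones composed with fixed series of constant term $1$, cabled onto the words involved. If $L$ is empty then $\Phi_{L,M,N}=1$. The resulting knot invariant is the framed Kontsevich integral $Z$ \cite{LM,KT}.
\item[(K2)] Every rational Vassiliev invariant of order $\le n$ equals $w\circ Z$ for a linear functional $w$ which vanishes in degrees $>n$. Also, the diagrams whose legs on a given strand are symmetrized span all diagrams \cite{BN}.
\item[(K3)] $\Omega_d=0$ for odd $d$, and $\Omega_d$ is a combination of symmetrized diagrams with exactly $d$ legs. This is part of the Wheels Theorem \cite{BLT}.
\end{enumerate}

\section{Theorem 1: Formulae for Long Virtual Knots}\label{sec1}
\begin{lemma}[proof of Theorem \ref{thm1}]\label{easy}
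An invariant given by a flat labelled formula of order $\le n$ is of Kauffman finite-type of order $\le n$.
\end{lemma}
\begin{proof}
Choose $n+1$ crossings. Each set $S$ in the formula omits one of them, and switching that crossing does not change $[D,S]$. So the alternating sum vanishes term by term.
\end{proof}

\subsection{Combing a Singular Knot}
Let $E\subset\Sigma$ be a singular long diagram with ribbon graph $\Gamma$. Choose a tree in $\Gamma$ which contains the initial end and all double points, but not the terminal end. An isotopy of $\Gamma$ inside its own ribbon surface shrinks this tree into the small half-disc $U$ at the initial end. This defines a substitution $E\mapsto E'$. The ribbon surface embeds in $\Sigma\times I$, so $v(E')=v(E)$ for every invariant $v$. All double points of $E'$ lie in $U$, and all its crossings lie outside $U$.

A crossing is \emph{ascending} if the knot first meets it on the lower strand. Let $E^\downarrow$ be obtained from $E'$ by switching all ascending crossings.

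\begin{lemma}\label{desc}
The value $v(E^\downarrow)$ depends only on $[E,\emptyset]$.
\end{lemma}
\begin{proof}
Crossing changes in $E$ do not affect $E^\downarrow$. Any other move of $E$ takes place on some surface $\Sigma$, away from $U$. It changes the arcs of $E'\setminus U$ by a homotopy rel ends in $\Sigma\setminus U$. Lift these arcs to $\Sigma\times I$ with height strictly decreasing along the knot, and join their ends to the part over $U$ by vertical segments over $\partial U$. This lift has diagram $E^\downarrow$. Distinct points of the arcs have distinct heights, so the homotopy lifts to an isotopy.
\end{proof}

\subsection{The Induction}
\begin{lemma}[proof of Theorem \ref{thm1}]\label{goussarov}
Let $v$ be of Kauffman finite-type of order $\le n$. On singular long diagrams with $k\le n$ double points, $v$ is given by a flat labelled formula of order $\le n-k$.
\end{lemma}
\begin{proof}
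We use downward induction on $k$, starting from the fact that $v=0$ for $k>n$. For a set $B$ of crossings of $E'$, let $E'_B$ be obtained by making them double points, and let $\varepsilon_B$ be the product of their signs. Switching one crossing $c$ subtracts $\varepsilon_c\,v(E'_c)$ from $v(E')$. Applying this to all ascending crossings gives
\[
v(E)=v(E')=v(E^\downarrow)-\sum_{B\ne\emptyset}(-1)^{|B|}\varepsilon_B\,v(E'_B),
\]
where $B$ runs over sets of ascending crossings of $E'$. The first term is a formula of order zero by Lemma \ref{desc}.

By induction, $v(E'_B)$ is a sum of weights of classes $[E'_B,S]$ with $|B|+|S|\le n-k$. The class $[E',B\cup S]$, together with the choice of $B$ among its marked arrows, determines $[E'_B,S]$, the sign $\varepsilon_B$, and whether the crossings of $B$ are ascending. Collecting terms according to $B\cup S$ shows that the sum over $B$ is a flat labelled formula of order $\le n-k$ in $E'$. By Lemma \ref{subst}, it is also one in $E$.
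\end{proof}

The case $k=0$ completes the proof for long knots. For an invariant of closed knots, apply it to the composition with the closure map.

\section{Theorem 2: Labels on Single Arrows}\label{sec2}
As in the twist lattice arguments of \cite{CM}, we find a sequence of diagrams on which all the formulae in question are polynomial.

Choose points $a<b<a'<b'$ on the trivial long knot. Join $a$ to $a'$ by an arc $f$, and $b$ to $b'$ by an arc $g$, with all four ends attached on the same side. Let $f$ and $g$ cross $k\ge0$ times, always with the same intersection sign, and in the same order along both arcs. All other intersections in the picture are virtual. Push thin fingers out of the knot from $a$ along $f$ and from $b$ along $g$, until their tips cross the knot at $a'$ and $b'$.

Each tip makes two crossings, whose over/under information we fix independently of $k$. Each point of $f\cap g$ makes a \emph{block} of four crossings, in which the first finger is on top. Call the resulting diagram $D_k$, and number its blocks starting from $a$.

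\begin{lemma}[proof of Theorem \ref{thm2}]\label{poly}
The value of an index formula on $D_k$ is a polynomial in $k$.
\end{lemma}
\begin{proof}
Let $e$ be a crossing at one tip. The other finger can be withdrawn entirely by flat $\Omega2$ moves, so $[D_k,\{e\}]$ does not depend on $k$.

Now let $e$ lie in the $j$-th block. Flat $\Omega2$ moves remove the tip crossings and all later blocks. The $j$-th block and the two tips then lie in a disc with just two bands attached. If $j>1$, these bands lead directly to adjacent sides of block $j-1$. So on a suitable surface both blocks lie in a larger disc, again with two bands attached. Arcs in a disc with the same ends are homotopic, so by (H) block $j-1$ may be omitted. Repeating this, we see that $[D_k,\{e\}]$ depends only on the position of $e$ within its block.

Hence the indexed subdiagram on a set $S$ depends only on the tip crossings in $S$ and on the ordered list of the nonempty intersections of $S$ with blocks. A given list of length $i$ occurs $\binom ki$ times.
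\end{proof}

For a crossing $c$ of a long diagram on a surface, let $\alpha_c$ be the homology class of the loop between the two visits to $c$. Satoh and Wada \cite[Theorems 3.1 and 5.1]{SW} proved that
\[
V_1(D;t)=\sum_{(c,d)}\varepsilon_c\varepsilon_d\,t^{\alpha_c\cdot\alpha_d}
\]
is an invariant of Kauffman finite-type of order two. The sum is over the pairs which are met in the order: over $c$, under $d$, under $c$, over $d$.

\begin{lemma}[proof of Theorem \ref{thm2}]\label{noindex}
Some coefficient of $V_1$ has no index formula.
\end{lemma}
\begin{proof}
Choose a crossing $c$ at the first tip of $D_k$ and a crossing $d$ at the second. They are met in the order $c,d,c,d$. Since each point of $f\cap g$ contributes with the same sign, $\alpha_c\cdot\alpha_d=m\pm k$ for a constant $m$ and a fixed sign. The alternating sum of $V_1$ over the four ways of switching $c$ and $d$ is therefore $\pm t^{m\pm k}$. Its coefficient of $t^m$ is nonzero for $k=0$ and zero for all $k>0$. This is not a polynomial in $k$, so Lemma \ref{poly} gives the result.
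\end{proof}

\section{Theorem 3: Removing the Base Point}\label{sec3}
In this section $D$ is a classical knot diagram in the oriented sphere, and all functions are rational valued.

\subsection{Functions on Faces}
Draw a crossing $c$ with both strands pointing up. Its \emph{corners} are the faces $c^W,c^E,c^N,c^S$ to the west, east, north and south.

A function of $D$ and of $m\ge1$ of its crossings, not necessarily distinct, is \emph{regular} if it has the form
\[
\sum_{|S|\le d}F\bigl(D|_{S\cup\{c_1,\dots,c_m\}};c_1,\dots,c_m\bigr)
\]
for some $d$ and $F$. Now consider a function which has face variables, or has no crossing variable. It is \emph{regular} if it becomes regular whenever we add one or more crossing variables and substitute a specified corner of one of them for each face variable. Regularity is preserved by sums, products, identification of variables, and summation over a crossing variable.

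A \emph{crossing sum} is a function $\sum_cA(D;c;x_1,\dots,x_k)$, where $A$ is regular and the $x_i$ are faces. We write $F\sim F'$ if $F-F'$ is a crossing sum. This relation survives multiplication by regular functions and identification of face variables. A crossing sum without face variables is an unbased formula.

Let $r(x)$ be the Whitney index of $D$ when $x$ is taken as the outer face. It drops by $2$ as $x$ crosses $D$ from right to left. The oriented smoothing at $c$ gives two loops; let $\ell_c$ be the one on the west side of $c$. Let $h_c(x)$ be $-\frac12$ times the Whitney index of $\ell_c$, again with $x$ outside. Thus $h_c$ rises by $1$ across $\ell_c$ from right to left. If $x$ is the face on the right of a point $p$ of an edge, Whitney's formula \cite{Wh} reads
\begin{equation}\label{whitney}
r(x)=1+\operatorname{cr}(D)-2\,\#\{c:\ p\in\ell_c\},
\end{equation}
where $\operatorname{cr}(D)$ is the number of crossings.

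By \eqref{whitney}, $r$ is regular. Whitney's formula for $\ell_c$ shows that the values of $h_c$ at the corners of $c$ are regular. To reach a corner of another crossing, follow a path alongside the knot and count its signed intersections with $\ell_c$. Hence $h_c(x)$ is a regular function of $(c,x)$.

For a function $F$ on faces, put $m_c(F)=F(c^W)+F(c^E)-F(c^N)-F(c^S)$.

\begin{lemma}\label{expand}
Every function $F$ on the faces of $D$ has a unique expansion
\begin{equation}\label{exp}
F=\beta(F)+\gamma(F)\,r+\sum_c m_c(F)\,h_c
\end{equation}
with scalars $\beta(F)$ and $\gamma(F)$. Applied in one face variable, $\beta$ and $\gamma$ preserve regular functions and crossing sums.
\end{lemma}
\begin{proof}
We have $m_c(1)=m_c(r)=0$ and $m_c(h_{c'})=\delta_{cc'}$, and $r$ is not constant. So $1$, $r$ and the $h_c$ are linearly independent. There are $\operatorname{cr}(D)+2$ faces, so they form a basis. Evaluate \eqref{exp} at the west and north corners of a crossing variable. The two values of $r$ differ by $2$, so we can solve for $\beta(F)$ and $\gamma(F)$ in terms of regular functions. Finally, $\beta$ and $\gamma$ are linear, so they commute with summation over crossings.
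\end{proof}

Let $y$ be a further face variable, and define
\[
\sigma(F)=2\beta(F)-F(y).
\]
Then $\sigma(1)=1$, $\sigma(r)=-r(y)$ and $\sigma(h_c)=-h_c(y)$. We write $\sigma_x$ to indicate the variable on which $\sigma$ acts. The next lemma says that, modulo crossing sums, $\sigma$ behaves like evaluation at a single face. One may think of this face as the antipode of $y$.

\begin{lemma}\label{antipode}
If $F(x_1,\dots,x_k;y)$ is regular, then
\[
\sigma_{x_1}\cdots\sigma_{x_k}F\ \sim\ \sigma_xF(x,\dots,x;y).
\]
\end{lemma}
\begin{proof}
It is enough to merge $x_1$ and $x_2$, treating the other variables as parameters. By Lemma \ref{expand},
\[
F\sim b_0+b_1r(x_1)+b_2r(x_2)+b_3r(x_1)r(x_2),
\]
where the $b_i$ are regular and independent of $x_1,x_2$. The operations on both sides of the claim respect $\sim$, and they agree on the first three terms. It remains to show that $\sigma(r^2)\sim r(y)^2$.

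We have $m_c(r^2)=8$. Take the jump of \eqref{exp}, for $F=r^2$, from the right to the left of a point $p$. With $j=\#\{c:p\in\ell_c\}$, formula \eqref{whitney} gives
\[
-4(\operatorname{cr}(D)-2j)=-2\gamma(r^2)+8j.
\]
So $\gamma(r^2)=2\operatorname{cr}(D)$, which is a crossing sum. By \eqref{exp}, $r(y)^2\sim\beta(r^2)$. Therefore $\sigma(r^2)=2\beta(r^2)-r(y)^2\sim r(y)^2$.
\end{proof}

The operator $\sigma$ arises geometrically as follows. Put $D$ in the plane with outer face $y$, in Morse position, with both strands at every crossing pointing up. Call an extremum \emph{leftward} if the knot runs through it from right to left. Let $\rho(F)$ be the sum of the jumps of $F$ at the leftward maxima minus the sum of its jumps at the leftward minima. Here each jump is the value on the left of the oriented knot minus the value on its right.

The Whitney index of a curve is its number of leftward maxima minus its number of leftward minima, and smoothing a crossing creates no extrema. Hence $\rho(1)=0$, $\rho(r)=-2r(y)$ and $\rho(h_c)=-2h_c(y)$. By \eqref{exp},
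\begin{equation}\label{rho}
\rho(F)=\sigma(F)-F(y).
\end{equation}

\subsection{A Source of Regular Functions}
Let $\Gamma$ be a connected ribbon graph with at least one vertex. Consider its diagrams in the sphere, without over/under information, with the vertices drawn as small discs. Let $f$ be a function of such diagrams which is invariant under isotopies of the sphere and under homotopies of the edges \emph{in the complement of the discs}. Suppose that loops in this complement are attached at $d+1$ distinct points of the edges, and form the alternating sum of $f$ over all ways of inserting some of the loops into the edges. We say that $f$ has \emph{degree} $\le d$ if all such sums vanish.

\begin{lemma}\label{pinned}
A function of degree $\le d$ is an ordinary formula of order $\le d$.
\end{lemma}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on the number of vertices. If $d=-1$ then $f=0$. If there is one vertex, its complement is a disc, so $f$ is constant.

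Otherwise choose an edge $e$ joining distinct vertices $P$ and $Q$. Slide $P$ along $e$ until it is next to $Q$, dragging its other edges behind it as a parallel bundle. Away from the crossings on $e$, this is an isotopy. At a crossing $c$, the disc $P$ must pass across one strand, or across the strands of its own bundle.

Consider the passage across one strand. Let $\Gamma'$ be the graph in which that strand is subdivided by $P$. The change in $f$ is a value of the following function $J$ on diagrams of $\Gamma'$: route the strand round one side of $P$, then round the other, and subtract the two values of $f$. The routes differ by the insertion of a loop, so $J$ has degree $\le d-1$. By induction it is a formula of order $\le d-1$. The diagram at which $J$ is evaluated comes by a substitution from the original diagram, with $c$ regarded as an extra vertex. This substitution depends only on the subdiagram on $\{c\}$ and on which passage at $c$ is considered. By Lemma \ref{subst}, the total change in $f$, summed over all $c$, is a formula of order $\le d$.

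At the end, $P$, $Q$ and the short edge between them lie in one disc. The final value of $f$ is thus a function of degree $\le d$ of a diagram of $\Gamma/e$, and this diagram also comes from the original one by a substitution. Induction and Lemma \ref{subst} finish the proof.
\end{proof}

\subsection{The Kontsevich Integral as a Sum over Crossings and Faces}
Keep $D$ in Morse position as above, and bracket all words from the left. By (K1), a crossing, cup or cap contributes to $Z(D)$ a fixed series on its own strands and on one extra strand. The extra strand is cabled onto the word $L$ to its left. We call any fixed series used in this way a \emph{box}. In pictures, a box emits a horizontal ray to the left, and the legs of the extra strand are distributed, with signs, over the points where the ray meets $D$.

A box is a natural transformation between functors of the form $T_M\colon L\mapsto L\otimes M$. In particular, boxes may exchange heights.

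\begin{lemma}\label{turn}
The value of a plane diagram made of boxes and bare morphisms is invariant under planar isotopy.
\end{lemma}
\begin{proof}
Given the exchange of heights and the zigzag identities, only a full turn of a box needs checking. After such a turn, the ray crosses each strand end of the box once more, with opposite signs for incoming and outgoing ends. We must show that the terms with a leg on these new intersections add up to zero.

By (K2), we may assume that the legs on the extra strand are symmetrized. Fix a nonempty set of these legs to be placed on the new intersections, and consider the member of the set which is attached nearest to the box. It is summed, with signs, over all strand ends of the box. By the STU and IHX relations, this sum equals, up to sign, the sum of its attachments to the other legs of the extra strand. Each such term joins two symmetrized legs at a trivalent vertex, so it vanishes by antisymmetry.
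\end{proof}

A box with no strands of its own can therefore be moved freely within a face. Write $1_x$ for the indicator function of the face $x$.

\begin{lemma}\label{faces}
Let $\lambda=\log\sum_d\Omega_d$, regarded as a box with no strands of its own. Then $Z(D)$ is the value of the diagram which has the box of each crossing, bare cups and caps, and the box $\exp(\rho(1_x)\lambda)$ in each face $x$.
\end{lemma}
\begin{proof}
For a word $M$, the ribbon cups and caps make $T_{M^*}$ both a left and a right adjoint of $T_M$. So do the bare cups and caps. By uniqueness of adjoints, an automorphism of $T_{M^*}$ turns the rightward ribbon cup and cap into the bare ones. After this change, the leftward cap and cup are the bare ones with $C^M$ and $(C^M)^{-1}$ inserted on $M$, for a unique automorphism $C^M$ of $T_M$. By (K1), $C^M_L$ is a fixed series of constant term $1$, cabled onto $L$ and $M$.

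In a ribbon category, the cups and caps of $M\otimes N$ are the nested ones, up to a single isomorphism of dual objects. So $\Phi\colon T_NT_M\to T_{M\otimes N}$ carries the composite ribbon adjunctions to the ribbon adjunctions of $T_{M\otimes N}$, up to one automorphism of the adjoint. It does the same for the bare adjunctions, because its left and right bare transposes agree by Lemma \ref{turn}. It follows that
\[
C^{M\otimes N}_L=\Phi_{L,M,N}\,(C^M_L\otimes 1)\,C^N_{L\otimes M}\,\Phi_{L,M,N}^{-1}.
\]
Take $L$ empty and put $\nu_M=C^M_\emptyset$. We obtain $C^N_M=(\nu_M\otimes1)^{-1}\nu_{M\otimes N}$. In other words, inserting $C^+$ on an upward strand is the same as placing the box $\nu^{-1}$ on its left and the box $\nu$ on its right.

Each downward arc of $D$ runs from a cap to a cup without meeting a crossing, so the automorphism of $T_-$ cancels out of $Z(D)$. Each leftward maximum contributes $C^+$, and each leftward minimum contributes its inverse. This proves the lemma with $-\log\nu$ in place of $\lambda$. Applied to a round circle, it shows that $\nu^{-1}$ is $Z(O)$ up to reversal of the strand. By (K3), reversal does not change $Z(O)$.
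\end{proof}

Now let $v=w\circ Z$ as in (K2). For a set $B$ of crossings and faces $x_1,\dots,x_k$, form the following plane diagram with outer face $y$. At each $c\in B$, put the box of $c$ minus the bare transposition. In each face $x_i$, put a box $\lambda$. Make all other crossings, cups and caps bare. Let $W_B(x_1,\dots,x_k;y)$ be the result of applying $w$ to its value. Each box has positive degree, so $W_B=0$ if $|B|+k>n$. Expanding Lemma \ref{faces} gives the finite sum
\begin{equation}\label{state}
v(D)=\sum_B\sum_{k\ge0}\frac1{k!}\,\rho_{x_1}\cdots\rho_{x_k}W_B(x_1,\dots,x_k;y).
\end{equation}

\begin{lemma}\label{regular}
For fixed $|B|$ and $k$, $W_B$ is a regular function of the crossings in $B$ and the faces $x_1,\dots,x_k,y$.
\end{lemma}
\begin{proof}
Substitute corners of further crossing variables for the faces. Regard small discs around all the chosen crossings as the vertices of a graph. These discs contain the boxes and the point at infinity. By Lemma \ref{turn}, $W_B$ is an isotopy invariant of the resulting diagram of the graph.

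Fix the boxes and their rays. The value then depends only on the sequence of signed intersections of each edge with the rays, and two consecutive opposite intersections with one ray cancel. So it is invariant under homotopies of the edges in the complement of the discs.

A term of degree $\le n$ has at most $2n$ legs. Given $2n+1$ loops, each distribution of the legs over the intersections avoids some loop, and so it cancels in the alternating sum. Hence $W_B$ has degree $\le 2n$, and Lemma \ref{pinned} applies.
\end{proof}

\subsection{The Criterion}
Define
\[
g_v(q)=\sum_d w(\Omega_d)\,q^d.
\]
This is an even polynomial of degree $\le n$, and $g_v(1)=v(O)$.

\begin{lemma}[proof of Theorem \ref{thm3}]\label{main}
As functions of $D$ and of a face $y$, we have $v(D)\sim g_v(r(y))$.
\end{lemma}
\begin{proof}
By \eqref{rho} and Lemmas \ref{expand} and \ref{regular}, the terms of \eqref{state} with $B\ne\emptyset$ form a crossing sum. A box $\lambda$ in the outer face can be moved so that its ray meets nothing. Hence $W_\emptyset=0$ whenever some $x_i=y$, and we may replace $\rho$ by $\sigma$ in the remaining terms. Lemma \ref{antipode} then gives
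\[
v(D)\sim\sigma_x\sum_k\frac1{k!}W_\emptyset(x,\dots,x;y).
\]
The last sum is $w$ applied to a bare curve with the single box $\exp\lambda=\sum\Omega_d$ in the face $x$. The curve winds $i(x)=\frac12(r(y)-r(x))$ times around this box. By (K3), all distributions of the $d$ legs of $\Omega_d$ along the ray give the same diagram up to sign, and their sum is $i(x)^d\,\Omega_d$. So $v(D)\sim\sigma_x\,g_v(i(x))$.

Finally, apply Lemma \ref{antipode} to the products $i(x_1)\cdots i(x_d)$. This gives $\sigma(g_v(i))\sim g_v(\sigma(i))$, and $\sigma(i)=r(y)$.
\end{proof}

\begin{lemma}[proof of Theorem \ref{thm3}]\label{criterion}
For each $q\ge2$ and all large primes $p$,
\begin{equation}\label{torus}
v(T_{p,q})\equiv g_v(q)\pmod p.
\end{equation}
Conditions (a), (b) and (c) are equivalent.
\end{lemma}
\begin{proof}
By Lemma \ref{main}, $v(D)=g_v(r(y))+\sum_cA(D;c;y)$ with $A$ regular. Let $D$ be the usual diagram of $T_{p,q}$ as a closed $q$-strand braid, with outer face $y$. Then $r(y)=\pm q$. A rotation of order $p$ fixes $y$ and acts freely on the crossings. Since $y$ is a corner of a crossing, the values of $A$ have a common denominator independent of $p$. This proves \eqref{torus}. Consequently (b) and (c) both say that $g_v$ is constant.

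If $g_v$ is constant, apply $\beta$ in the variable $y$ to get
\[
v(D)=v(O)+\sum_c\beta_yA(D;c;y).
\]
By Lemma \ref{expand}, this is an unbased formula.

Conversely, suppose that $v$ has an unbased formula. Its constant term is $v(O)$. If the prime $p$ exceeds the order of the formula, the rotation acts freely on the nonempty sets of crossings which occur in it. This gives (c).
\end{proof}

\begin{lemma}[proof of Theorem \ref{thm3}]\label{conway}
There are unique rationals $\mu_j$, $1\le j\le n/2$, such that $v-\sum\mu_ja_{2j}$ has an unbased formula.
\end{lemma}
\begin{proof}
With $z=2\sinh u$, the Conway polynomial of $T_{p,q}$ is
\[
\frac{\sinh(pqu)\,\sinh u}{\sinh(pu)\,\sinh(qu)}.
\]
Its coefficients are polynomials in $p$. Setting $p=0$ and using \eqref{torus}, we find
\[
\sum_j g_{a_{2j}}(q)\,z^{2j}=\frac{q\sinh u}{\sinh(qu)}.
\]
All even Taylor coefficients of $u/\sinh u$ are nonzero, so $g_{a_{2j}}$ has degree exactly $2j$. These polynomials, for $1\le j\le n/2$, therefore form a basis of the even polynomials of degree $\le n$ modulo constants. The map $v\mapsto g_v$ is linear, so the result follows from Lemma \ref{criterion}.
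\end{proof}

\noindent\textbf{Example:} Put $s=q^2-1$. Then $g_{a_2}=-s/24$ and $g_{a_4}=7s^2/5760+s/240$. By \eqref{torus}, the map $v\mapsto g_v$ is multiplicative. Thus none of $a_2$, $a_2^2$, $a_4$ has an unbased formula, but $10a_4-7a_2^2+a_2$ has one. Also, by (K3), $w\circ Z$ has an unbased formula whenever $w$ is supported in odd degrees. This accounts for the absence of a base point in the order three formula of \cite{PV}.

\begin{proof}[Proof of Corollary \ref{cor}]
The coefficient is of Kauffman finite-type \cite{Ka}, and on classical knots it is a nonzero multiple of $a_2$. The sphere is simply connected, so by (H) the class $[D,S]$ of a closed classical diagram is determined by $D|_S$. A flat labelled formula on the circle would therefore restrict to an unbased formula for $a_2$. By the example, there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan. On the Vassiliev knot invariants. \emph{Topology}, 34:423--472, 1995.

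\bibitem{BLT} D.~Bar-Natan, T.~T.~Q. Le, and D.~P. Thurston. Two applications of elementary knot theory to Lie algebras and Vassiliev invariants. \emph{Geom. Topol.}, 7:1--31, 2003.

\bibitem{CKS} J.~S. Carter, S.~Kamada, and M.~Saito. Stable equivalence of knots on surfaces and virtual knot cobordisms. \emph{J. Knot Theory Ramifications}, 11:311--322, 2002.

\bibitem{CKR} S.~Chmutov, M.~C. Khoury, and A.~Rossi. Polyak-Viro formulas for coefficients of the Conway polynomial. arXiv:0810.3146.

\bibitem{CD} M.~W. Chrisman and H.~A. Dye. The three loop isotopy and framed isotopy invariants of virtual knots. arXiv:1309.2971.

\bibitem{CM} M.~W. Chrisman and V.~O. Manturov. Parity and exotic combinatorial formulae for finite-type invariants of virtual knots. arXiv:1002.0539.

\bibitem{Fi} T.~Fiedler. \emph{Gauss Diagram Invariants for Knots and Links}. Kluwer, 2001.

\bibitem{GPV} M.~Goussarov, M.~Polyak, and O.~Viro. Finite-type invariants of classical and virtual knots. \emph{Topology}, 39:1045--1068, 2000.

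\bibitem{GV} S.~A. Grishanov and V.~A. Vassiliev. Fiedler type combinatorial formulas for generalized Fiedler type invariants of knots in $M^2\times\mathbb{R}^1$. \emph{Topology Appl.}, 156:2307--2316, 2009.

\bibitem{He} A.~Henrich. A sequence of degree one Vassiliev invariants for virtual knots. arXiv:0803.0754.

\bibitem{KT} C.~Kassel and V.~Turaev. Chord diagram invariants of tangles and graphs. \emph{Duke Math. J.}, 92:497--552, 1998.

\bibitem{Ka} L.~H. Kauffman. Virtual knot theory. \emph{European J. Combin.}, 20:663--690, 1999.

\bibitem{LM} T.~T.~Q. Le and J.~Murakami. The universal Vassiliev-Kontsevich invariant for framed oriented links. \emph{Compositio Math.}, 102:41--64, 1996.

\bibitem{LW} X.-S. Lin and Z.~Wang. Integral geometry of plane curves and knot invariants. \emph{J. Differential Geom.}, 44:74--95, 1996.

\bibitem{Mo} A.~Mortier. Virtual knot theory on a group. arXiv:1403.3419.

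\bibitem{Oc} T.~Ochiai. Invariants of plane curves and Polyak-Viro type formulas for Vassiliev invariants. \emph{J. Math. Sci. Univ. Tokyo}, 11:155--175, 2004.

\bibitem{PV} M.~Polyak and O.~Viro. Gauss diagram formulas for Vassiliev invariants. \emph{Internat. Math. Res. Notices}, (11):445--453, 1994.

\bibitem{PV2} M.~Polyak and O.~Viro. On the Casson knot invariant. \emph{J. Knot Theory Ramifications}, 10:711--738, 2001.

\bibitem{SW} S.~Satoh and K.~Wada. The $V_1$- and $V_2$-polynomials of a long virtual knot. arXiv:2601.15634.

\bibitem{Tu} V.~G. Turaev. Shadow links and face models of statistical mechanics. \emph{J. Differential Geom.}, 36:35--74, 1992.

\bibitem{Vi} O.~Viro. Generic immersions of the circle to surfaces and the complex topology of real algebraic curves. \emph{Amer. Math. Soc. Transl. Ser. 2}, 173:231--252, 1996.

\bibitem{Wh} H.~Whitney. On regular closed curves in the plane. \emph{Compositio Math.}, 4:276--284, 1937.

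\end{thebibliography}
\end{document}
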